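\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\rel}{\overline\tau}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Relaxed total absolute curvature of smooth surfaces\\ under polyhedral approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which closed $C^2$ surfaces in $\R^n$ are uniform limits of polyhedral surfaces with convergence of the total absolute curvature. They are exactly those whose first normal space has dimension at most two at every point. Such an approximation therefore always exists in $\R^3$ and $\R^4$. For the Veronese surface, and for a generic surface in $\R^n$ with $n\geq5$, every polyhedral approximation carries a definite excess of curvature, which we estimate in terms of the second fundamental form.
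\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} 53C42, 53A07, 52B70, 49J45, 52A39.

\section{Introduction}

Let $M$ be a closed smooth surface, let $n\geq3$, and let $\gamma$ be the standard Gaussian measure on $\R^n$. Given a $C^2$ immersion $f:M\to\R^n$, the height function $f_\xi:=\langle f,\xi\rangle$ is a Morse function for almost every $\xi$. If $m_j(f,\xi)$ denotes the number of its critical points of index $j$, the total absolute curvature of Chern and Lashof \cite{CL} is
\begin{equation}\label{eq:tau}
\tau(f):=\int_{\R^n}\big(m_0+m_1+m_2\big)(f,\xi)\,d\gamma(\xi).
\end{equation}
For $n=3$ this is $\frac1{2\pi}$ times the integral of the absolute value of the Gauss curvature.

The same formula applies to polyhedra \cite{Ba,Ku}. We call $g:M\to\R^n$ \emph{polyhedral} if, for some homeomorphism between $M$ and a finite simplicial complex, $g$ is affine on each simplex and is not constant on any edge. We do not require $g$ to be locally injective. A vector $\xi$ is \emph{generic} for $g$ if $g_\xi$ is not constant on any edge. Let $p$ be a vertex with neighbours $q_1,\dots,q_m$ in cyclic order, and consider the numbers $g_\xi(q_i)-g_\xi(p)$. The vertex $p$ counts as a minimum if they are all positive, as a maximum if they are all negative, and as $\sigma-1$ saddles if they change sign $2\sigma\geq2$ times. This defines $m_0$, $m_2$ and $m_1$ respectively, and then $\tau(g)$ by \eqref{eq:tau}.

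The two notions can be compared through the relaxed functional
\begin{equation}\label{eq:rel}
\rel(f):=\inf\Big\{\liminf_{k\to+\infty}\tau(g_k):\ g_k\text{ polyhedral},\ g_k\to f\text{ uniformly}\Big\},
\end{equation}
which is the counterpart for curvature of Lebesgue's definition of area. One easily sees that $\rel(f)\geq\tau(f)$. The problem addressed here is whether equality holds, that is, \emph{whether the total absolute curvature of a smooth surface can be recovered from polyhedra}.

For curves the answer is positive, and inscribed polygons suffice \cite{Mi}. For surfaces, signed curvature measures converge along inscribed triangulations with non-degenerating triangles \cite{CMS,Fu}. This does not settle the problem, because curvatures of opposite signs at nearby vertices cancel in those limits, while they add up in \eqref{eq:tau}. Approximation in the opposite direction, of polyhedra in $\R^3$ by smooth surfaces, was studied by Brehm and K\"uhnel \cite{BrK}. Approximation with bounded curvature is a basic tool in the theory of irregular surfaces surveyed in \cite{BS}, and relaxed curvature energies of graphs in $\R^3$, defined through inscribed polyhedra, are considered in \cite{MS}.

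The closest earlier result known to us concerns tight surfaces, namely those with $\tau=4-\chi(M)$; see \cite{BK}. Kuiper and Pohl \cite{KP} proved that a tight topological embedding of the projective plane spanning $\R^5$ is, up to projective transformations, either the Veronese surface or the polyhedron with six vertices. This excludes exactly tight embedded polyhedra near the Veronese surface, but not polyhedra with arbitrarily small excess. To our knowledge the problem has not been answered before, although we cannot point to a place where it is formally recorded as a conjecture.

To state the answer, let $N_x$ be the normal space of $f$ at $x$. For $\nu\in N_x$ let $L_x\nu$ be the Hessian of $f_\nu$ at $x$, that is, the second fundamental form in the direction $\nu$. Thus $L_x$ is a linear map from $N_x$ to the three-dimensional space of quadratic forms on $T_xM$, endowed with the Frobenius norm. Its rank is the dimension of the first normal space. We denote by $\lambda_1\geq\lambda_2\geq\lambda_3\geq0$ the square roots of the eigenvalues of $L_xL_x^*$, and set
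\[
M_3:=\{x\in M:\operatorname{rank}L_x=3\},\qquad
\KK(x):=\frac1{2\pi}\int_{N_x}|\det L_x\nu|\,d\gamma_x(\nu),
\]
where $\gamma_x$ is the standard Gaussian measure on $N_x$. If $dA$ is the induced area element, then $\tau(f)=\int_M\KK\,dA$.

\begin{Theorem}[\textbf{Relaxation on smooth surfaces}]\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $C^2$ immersion $f:M\to\R^n$,
\begin{equation}\label{eq:main}
c\int_{M_3}\frac{\lambda_3^4}{\lambda_1\lambda_2}\,dA\ \leq\ \rel(f)-\tau(f)\ \leq\ C\int_{M_3}\KK\,dA .
\end{equation}
In particular, $\rel(f)=\tau(f)$ if and only if the first normal space of $f$ has dimension at most two at every point. In this case the infimum in \eqref{eq:rel} is attained by a sequence of inscribed polyhedra.
\end{Theorem}

The condition is automatic for $n\leq4$, and it fails on an open and dense set of immersions for $n\geq5$ (Example \ref{ex:generic}). The lower bound places no restriction on the approximating polyhedra. They need not be inscribed, they may fold, and their triangles may have any size and shape. When $M_3\neq\emptyset$ we obtain only the estimates \eqref{eq:main}, with a constant $c$ coming from a compactness argument; the exact value of $\rel(f)$ is not determined here.

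The lower bound is the main point, and its mechanism is as follows. At a point of $M_3$, the positive definite Hessians of height functions form a round cone. Hence the directions $\xi$ for which $f_\xi$ has a minimum near that point essentially lie over this cone. An approximation without excess would have to share these directions among its vertices, creating neither extra minima outside the cone nor saddles inside it. In Section \ref{sec:vertex} we show that no vertex can behave in this way, whatever its valence. The absence of saddles forces certain mixed areas to be affine in each variable, and this is incompatible with the Pl\"ucker relation. In Section \ref{sec:lower} we sum the resulting inequality over the vertices.

In Section \ref{sec:upper} we prove the upper bound by triangulating along directions adapted to $L_x$. The use of conjugate directions for such purposes is classical in discrete differential geometry \cite{Sa}. We then conclude the proof of Theorem \ref{thm:main} and give two examples.

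\section{Preliminaries}

Throughout the paper $B_r$ is the open disc of $\R^2$ with centre $0$ and radius $r$, and $|E|$ is the Lebesgue measure of a set $E$. For $E\subseteq M$ we write $m_j(\cdot,\xi,E)$ when only the critical points in $E$ are counted.

\subsection{Counting critical points}

For a quadratic form $Q$ on a Euclidean plane, set $\det^+Q:=\det Q$ if $Q$ is positive definite, and $\det^+Q:=0$ otherwise. This is a continuous function of $Q$. The map $(x,\nu)\mapsto\nu$ from the normal bundle to $\R^n$ is of class $C^1$, with Jacobian $|\det L_x\nu|$. So the area formula gives, for every Borel set $E\subseteq M$,
\begin{equation}\label{eq:density}
\int(m_0+m_1+m_2)(f,\xi,E)\,d\gamma=\int_E\KK\,dA,\qquad
\int m_0(f,\xi,E)\,d\gamma=\int_E\KK^+dA,
\end{equation}
where $\KK^+(x):=\frac1{2\pi}\int_{N_x}\det^+(L_x\nu)\,d\gamma_x(\nu)$.

Let now $g$ be polyhedral and let $\xi$ be generic for $g$. The sum of $(-1)^{\dim\Delta}$ over the simplices $\Delta$ whose highest vertex is $p$ equals $1-\sigma$, where $2\sigma\geq0$ is the number of sign changes at $p$. Consequently, as in \cite{Ba}, if a subcomplex $Y$ contains every simplex whose highest vertex lies in $Y$, then
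\begin{equation}\label{eq:euler}
\chi(Y)=(m_0-m_1+m_2)(g,\xi,Y).
\end{equation}
For $Y=M$ the same relation holds for Morse functions. Since $m_2(\cdot,\xi)=m_0(\cdot,-\xi)$, both in the smooth and in the polyhedral case we have
\begin{equation}\label{eq:extrema}
\tau=2\int(m_0+m_2)\,d\gamma-\chi(M)=4\int m_0\,d\gamma-\chi(M).
\end{equation}

\subsection{Extrema and saddles of polyhedral maps}

Suppose that $\xi$ is generic for $g$ and that $g_\xi$ has a local minimum at $y\in M$. Then $g_\xi$ is constant on the simplex containing $y$ in its relative interior. Hence $y$ is a vertex, and it is counted by $m_0$. The same applies to maxima.

\begin{Lemma}[\textbf{Persistence of extrema}]\label{lem:persist}
Let $g_k\to f$ uniformly, with $g_k$ polyhedral, and let $E\subseteq M$ be open. For almost every $\xi$ and for $j=0,2$, we have $m_j(g_k,\xi,E)\geq m_j(f,\xi,E)$ for all large $k$.
\end{Lemma}

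\begin{proof}
Take $\xi$ generic for all $g_k$ and such that $f_\xi$ is Morse. Surround the minima of $f_\xi$ in $E$ by disjoint closed discs in $E$, each with boundary values strictly larger than the value at the centre. For large $k$, the minimum of $(g_k)_\xi$ on each disc is attained in the interior. Maxima are treated likewise.
\end{proof}

Inside a basin of $g_\xi$, each saddle must be paid for by an additional extremum.

\begin{Lemma}[\textbf{Saddles in a basin}]\label{lem:basin}
Let $g$ be polyhedral and $\xi$ generic for $g$. Let $D$ be the interior of a closed disc in $M$, and let $U\subseteq D$ be a nonempty set with $\sup_Ug_\xi<\min_{\partial D}g_\xi$. Then
\[
m_1(g,\xi,U)\leq(m_0+m_2)(g,\xi,D)-1 .
\]
\end{Lemma}

\begin{proof}
Fix $b$ with $\sup_Ug_\xi<b<\min_{\partial D}g_\xi$, and let $Y$ be the union of the closed simplices contained in $D\cap\{g_\xi<b\}$. It contains the vertices lying in $U$. It is nonempty, since it contains the minimum point of $g_\xi$ on $\overline D$. A simplex whose highest vertex is in $Y$ cannot meet $\partial D$, so it belongs to $Y$. Thus \eqref{eq:euler} applies.

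Identify $D$ with a plane, and let $h$ be the number of bounded components of $D\setminus Y$. By Alexander duality, $\chi(Y)\geq1-h$. Each such component $O$ satisfies $\overline O\subset D$ and $\partial O\subseteq Y$. It contains the interior of a triangle which is not in $Y$, so $g_\xi\geq b$ somewhere in $\overline O$. As $g_\xi<b$ on $\partial O$, there is a maximum in $O$. Therefore $h\leq m_2(g,\xi,D\setminus Y)$, and
\[
m_1(g,\xi,U)\leq m_1(g,\xi,Y)=(m_0+m_2)(g,\xi,Y)-\chi(Y)\leq(m_0+m_2)(g,\xi,D)-1.\qedhere
\]
\end{proof}

\subsection{Some facts on convex sets}\label{sec:convex}

We shall use the following standard results, for which we refer to \cite{Sc}.
\begin{itemize}
\item[(i)] If an affine function $\ell$ is nonnegative on a planar convex body $K$ with centroid $o$, then $\ell(o)\geq\frac13\max_K\ell$.
\item[(ii)] Every nonempty bounded open convex subset of $\R^4$ has an affine image which contains the open unit ball and is contained in the concentric ball of radius $4$ (John's theorem).
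\item[(iii)] The mixed area $V(K,K')$ of nonempty compact convex subsets of $\R^2$ is symmetric and continuous in the Hausdorff distance, and $V(K,K)=|K|$. If $K$ and $K'$ are translates of the segments $[0,u]$ and $[0,u']$, then $V(K,K')=\frac12|u\wedge u'|$. If $K$ is a polygon, then
\begin{equation}\label{eq:mixed}
V(K,K')=\frac12\sum_e\operatorname{length}(e)\,\max_{a\in K'}\langle a,n_e\rangle ,
\end{equation}
where $e$ runs over the sides of $K$ and $n_e$ is the outer unit normal.
\end{itemize}

\section{Minima and saddles at a single vertex}\label{sec:vertex}

To a cyclically ordered family $\ell_1,\dots,\ell_m$ of affine functions on a Euclidean space we associate the sets
\begin{align*}
P&:=\{y:\ \ell_i(y)>0\text{ for all }i\},\\
S&:=\{y:\ \text{there are four indices, in cyclic order, at which the signs of }\ell_i(y)\text{ are }+,-,+,-\}.
\end{align*}
In the application, the $\ell_i$ are the height differences along the edges issuing from a vertex, seen as functions of the direction. The vertex is then a minimum on $P$ and a saddle on $S$. We start in the plane, where a redundant inequality in the definition of $P$ produces saddles.

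\begin{Lemma}[\textbf{Redundant inequalities}]\label{lem:redundant}
Let $\ell_1,\dots,\ell_m$ be affine functions on $\R^2$ such that $P$ is nonempty and bounded. Suppose that
\[
\inf_P\ell_i\geq\delta\osc_P\ell_i\qquad\text{for some index $i$ and some }\delta\in(0,\tfrac12].
\]
Then there is a vertex $v$ of the polygon $\overline P$ such that $v+\delta(v-P)\subseteq S$.
\end{Lemma}

\begin{proof}
After a cyclic relabelling, $i=m$. Notice that $\ell_m>0$ on $\overline P$, whether or not $\ell_m$ is constant. Label each side of $\overline P$ by an index $j$ such that $\ell_j$ vanishes on it. The labels are distinct and smaller than $m$.

Let $o$ be the centroid of $P$, and let $y(\theta)$ be the point of $\partial P$ on the ray from $o$ with angle $\theta$. Apart from finitely many angles modulo $2\pi$, the points $y(\theta)$ and $y(\theta+\pi)$ are interior to two different sides. The difference of their labels changes sign when $\theta$ is replaced by $\theta+\pi$. It therefore changes sign across some angle $\theta_0$.

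Let $j_1,j_2$ be the labels at $y(\theta)$ just before and just after $\theta_0$, and let $k_1,k_2$ be those at $y(\theta+\pi)$. Then $j_1-k_1$ and $j_2-k_2$ have opposite signs. Moreover $j_2\neq k_1$, since no side contains both $y(\theta_0)$ and $y(\theta_0+\pi)$. According to the sign of $j_2-k_1$, either $k_1$ is strictly between $j_1$ and $j_2$, or $j_2$ is strictly between $k_1$ and $k_2$. In both cases we obtain a vertex $v$, a chord $[v,v']$ through $o$, and indices $j<k<l<m$ with
\[
\ell_j(v)=\ell_l(v)=0,\qquad\ell_k(v')=0 .
\]
By (i) of Section \ref{sec:convex}, $\ell_k(v)\geq\ell_k(o)\geq\frac13\sup_P\ell_k$.

Take $y\in P$ and set $y':=v+\delta(v-y)$. Then $\ell_j(y')=-\delta\ell_j(y)<0$, and similarly $\ell_l(y')<0$. Since $P$ is open,
\[
\ell_k(y')=(1+\delta)\ell_k(v)-\delta\ell_k(y)>\Big(\frac{1+\delta}3-\delta\Big)\sup_P\ell_k\geq0 .
\]
Finally, either $\ell_m$ is a positive constant, or $\ell_m(y')>\inf_P\ell_m-\delta\osc_P\ell_m\geq0$. Hence $y'\in S$.
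\end{proof}

We now pass to $\R^4$, whose points are written $(z,a)\in\R^2\times\R^2$. In the next statement it is essential that the constant does not depend on $m$.

\begin{Proposition}[\textbf{Vertex inequality}]\label{prop:vertex}
There is an absolute constant $\eps_0\in(0,1]$ with the following property. For every finite cyclically ordered family of affine functions on $\R^4$ and all $r,\rho>0$, setting $W:=B_r\times B_\rho$, we have
\begin{equation}\label{eq:vertex}
\eps_0\,|P\cap W|\leq|P\cap(2W\setminus W)|+|S\cap(B_r\times B_{4\rho})| .
\end{equation}
\end{Proposition}

\begin{proof}
Rescaling $z$ and $a$, we may take $r=\rho=1$. If the statement is false, there are families $(\ell^k_i)_i$, with associated sets $P^k$ and $S^k$, such that
\begin{equation}\label{eq:contra}
|P^k\cap(2W\setminus W)|+|S^k\cap(B_1\times B_4)|<\frac1k\,|P^k\cap W|.
\end{equation}
We denote by $P^k_z:=\{a:(z,a)\in P^k\}$ the slices of $P^k$.

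\smallskip
\textit{Step 1: Few slices have a redundant inequality.}
For $k\geq4^4$ we have $P^k\subseteq2W$. Indeed, otherwise the convex set $P^k$ contains a point $y\in\partial(2W)$. Then $\frac34y+\frac14(P^k\cap W)$ is contained in $P^k\cap(2W\setminus W)$, which contradicts \eqref{eq:contra}.

For $\delta\in(0,\frac12]$, let $R^k(\delta)$ be the set of those $z$ for which $P^k_z\neq\emptyset$ and
\[
\inf_{P^k_z}\ell^k_i(z,\cdot)\geq\delta\osc_{P^k_z}\ell^k_i(z,\cdot)\qquad\text{for some }i .
\]
For such $z$, Lemma \ref{lem:redundant} yields a subset of the slice of $S^k$ with area $\delta^2|P^k_z|$. This subset lies in $B_4$, because $P^k_z\subseteq B_2$. Fubini's theorem and \eqref{eq:contra} give
\begin{equation}\label{eq:few}
|P^k\cap(R^k(\delta)\times\R^2)|\leq|P^k\setminus W|+\delta^{-2}|S^k\cap(B_1\times B_4)|\leq\frac{|P^k|}{k\delta^2}.
\end{equation}
From now on we use only the boundedness of $P^k$ and the inequality between the first and last terms of \eqref{eq:few}. Both are preserved by affine isomorphisms of $\R^4$ whose linear part maps $\{0\}\times\R^2$ to itself, and by multiplication of the $\ell^k_i$ by positive numbers.

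\smallskip
\textit{Step 2: Passage to the limit.}
The affine map given by John's theorem can be composed with an orthogonal map so as to be of the above type. We may thus suppose that $P^k$ lies between the balls with centre $0$ and radii $1$ and $4$, and that $\ell^k_i(0)=1$. Then $|\nabla\ell^k_i|\leq1$.

Along a subsequence, the finite sets $\{\ell^k_i\}_i$ converge in the Hausdorff distance to a compact set $\mathcal L$ of affine functions. The gauge of $P^k$ is $\max_i(1-\ell^k_i)$. It converges locally uniformly to $\max_{\ell\in\mathcal L}(1-\ell)$, which is the gauge of a bounded open convex set $P^\infty$. Every $\ell\in\mathcal L$ is nonnegative on $\overline{P^\infty}$, and every point of $\partial P^\infty$ is a zero of some $\ell\in\mathcal L$.

Let $Z\ni0$ be the projection of $P^\infty$ on the $z$-plane. For $z\in Z$, the polygons $\overline{P^k_z}$ converge to the convex body $K_z:=\overline{P^\infty_z}$. We claim that
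\begin{equation}\label{eq:touch}
\eta_k(z):=\max_i\,\inf_{P^k_z}\ell^k_i(z,\cdot)\longrightarrow0\qquad\text{for every }z\in Z .
\end{equation}
Suppose instead that $\eta_k(z_0)\geq8\delta$ for some $z_0\in Z$, some $\delta\in(0,\frac12]$ and infinitely many $k$. Let $i$ attain the maximum. The function $z\mapsto\inf_{P^k_z}\ell^k_i(z,\cdot)$ is convex on the projection of $P^k$. Hence it is at least $8\delta$ on the intersection of this projection with a half-plane $H_k$ having $z_0$ on its boundary. All oscillations are at most $8$, so this intersection lies in $R^k(\delta)$. For large $k$, the set $P^k$ contains a fixed ball centred over $z_0$, and half of this ball lies over $H_k$. This contradicts \eqref{eq:few}, and \eqref{eq:touch} follows.

Since $\ell^k_i(0)=1$ and $P^k_0\subseteq B_4$, applying \eqref{eq:touch} at $z=0$ we also find
\begin{equation}\label{eq:grad}
|\nabla_a\ell^k_i|\geq\tfrac18\quad\text{for all $i$ and all large }k,\qquad|\nabla_a\ell|\geq\tfrac18\quad\text{for all }\ell\in\mathcal L .
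\end{equation}

\smallskip
\textit{Step 3: The function $\beta(z,z'):=V(K_z,K_{z'})$ is affine in each variable.}
Write $\ell^k_i(z,a)=s^k_i(z)-\langle d^k_i,a\rangle$ and fix $z\in Z$. For each side $e$ of $\overline{P^k_z}$, choose an index $i(e)$ such that $\ell^k_{i(e)}(z,\cdot)$ vanishes on $e$. Then $n_e=d^k_{i(e)}/|d^k_{i(e)}|$. For $z'\in Z$, all $i$ and large $k$,
\[
s^k_i(z')-\eta_k(z')\leq\sup_{a\in P^k_{z'}}\langle d^k_i,a\rangle\leq s^k_i(z').
\]
The perimeter of $P^k_z$ is at most $8\pi$. So \eqref{eq:mixed} and \eqref{eq:grad} imply
\[
\bigg|V\big(\overline{P^k_z},\overline{P^k_{z'}}\big)-\frac12\sum_e\operatorname{length}(e)\frac{s^k_{i(e)}(z')}{|d^k_{i(e)}|}\bigg|\leq32\pi\,\eta_k(z').
\]
The sum is affine in $z'$. By \eqref{eq:touch}, $\beta(z,\cdot)$ is a pointwise limit of affine functions on $Z$, hence affine. Being symmetric, $\beta$ extends to a symmetric function on $\R^2\times\R^2$ which is affine in each variable.

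\smallskip
\textit{Step 4: The slices over $\partial Z$.}
Let $z\in\partial Z$. The slice of $\overline{P^\infty}$ over $z$ is contained in $\partial P^\infty$. If it had an interior point in $\R^2$, some $\ell\in\mathcal L$ would vanish there while being nonnegative on the slice. This is excluded by \eqref{eq:grad}. Hence, along a suitable sequence $z_j\to z$ in $Z$, the bodies $K_{z_j}$ converge to a translate of a segment $[0,u(z)]$. By continuity of the mixed area,
\begin{equation}\label{eq:wedge}
\beta(z,z')=\tfrac12|u(z)\wedge u(z')|\qquad\text{for all }z,z'\in\partial Z .
\end{equation}

The polynomial $z\mapsto\beta(z,z)$ has degree at most two. It is positive on the bounded open set $Z$ and vanishes on $\partial Z$. So it is strictly concave on every line through $0$. After an affine change of the variable $z$, it equals $\kappa(1-|z|^2)$ with $\kappa>0$, and then $Z=B_1$. By polarization,
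\[
\beta(z,z')=\kappa\big(1-\langle z,z'\rangle\big).
\]
Let $u_1,\dots,u_4$ be the values of $u$ at the consecutive vertices of a square inscribed in $\partial B_1$. By \eqref{eq:wedge}, $|u_i\wedge u_j|$ equals $2\kappa$ for adjacent vertices and $4\kappa$ for opposite ones. The Pl\"ucker relation\footnote{Inequalities of Pl\"ucker type for the mixed areas of arbitrary planar convex bodies are due to Averkov and Soprunov \cite{AS}. Only the elementary case of segments is needed here.}
\[
(u_1\wedge u_3)(u_2\wedge u_4)=(u_1\wedge u_2)(u_3\wedge u_4)+(u_1\wedge u_4)(u_2\wedge u_3)
\]
then gives $16\kappa^2\leq8\kappa^2$, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

Set $\omega:=\lambda_3^4/(\lambda_1\lambda_2)$, which is continuous and positive on the open set $M_3$. Fix $x_0\in M_3$, and let $T\cong\R^2$ and $N$ be the tangent and normal spaces of $f$ at $x_0$. We use the orthogonal projection on $T$ as a chart, so that
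\[
f(x)=f(x_0)+x+\varphi(x),\qquad\varphi(x)\in N,\quad\varphi(0)=0,\quad\nabla\varphi(0)=0 .
\]
For small $s>0$, let $D_s=D_s(x_0)\subset M$ be the disc $\{|x|<s\}$ of this chart.

\begin{Lemma}[\textbf{Local excess}]\label{lem:local}
There is an absolute constant $c_1>0$ such that, for every $x_0\in M_3$, every sufficiently small $s>0$ and every sequence of polyhedral maps $g_k$ converging uniformly to $f$, the functions
\[
e_k(\xi):=(m_0+m_2)(g_k,\xi,D_s)-(m_0+m_2)(f,\xi,D_s)
\]
satisfy
\[
\liminf_{k\to+\infty}\int e_k\,d\gamma\geq c_1\,\omega(x_0)\,s^2 .
\]
\end{Lemma}

\begin{proof}
Fix $r\in(\frac12,1)$ so close to $1$ that
\begin{equation}\label{eq:r}
\int_{B_1\setminus B_r}(1-|z|^2)\,dz\leq\frac{\eps_0}4\,I,\qquad\text{where }I:=\int_{B_r}(1-|z|^2)\,dz ,
\end{equation}
and put $\theta:=(1-r)/200$. These are absolute constants. We set
\[
U:=D_{\theta s},\qquad\rho:=4\theta s,\qquad W:=B_r\times B_\rho .
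\]
Below, $L$ and the $\lambda_i$ are evaluated at $x_0$.

\smallskip
\textit{Step 1: Four-dimensional families of height functions.}
For $z\in\R^2$ let $\nu_z\in N$ be the vector orthogonal to $\ker L$ such that
\[
L\nu_z=Q_z:=\begin{pmatrix}1+z_1&z_2\\ z_2&1-z_1\end{pmatrix}.
\]
It is an affine function of $z$, and the eigenvalues of $Q_z$ are $1\pm|z|$. Let $G$ be a closed ball in $\ker L$ of Gaussian measure at least $\frac12$ (with $G=\{0\}$ if $n=5$). For $t\in[\lambda_3/2,\lambda_3]$, $w\in G$, $z\in B_2$ and $a\in T$ we consider
\begin{equation}\label{eq:xi}
\xi=\xi(t,w,z,a):=w+t(\nu_z-a).
\end{equation}
Up to an additive constant,
\[
f_\xi(x)=t\big(\psi(x)-\langle a,x\rangle\big),\qquad\psi:=\langle\varphi,\nu_z+w/t\rangle .
\]
As $s\to0^+$, we have $\nabla^2\psi=Q_z+o(1)$ on $D_s$, uniformly in $(t,w,z)$. For small $s$, the eigenvalues of $\nabla^2\psi$ on $D_s$ are therefore at most $4$ in absolute value, and they are at least $(1-r)/2=100\theta$ when $z\in B_r$.

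In particular $|\nabla\psi|<\rho$ on $U$, so $m_0(f,\xi,U)=0$ for $|a|\geq\rho$. By the area formula for $\nabla\psi$,
\[
\int_{B_\rho}m_0(f,\xi,U)\,da=\int_U{\det}^+\nabla^2\psi\,dx=\pi\theta^2s^2\big((1-|z|^2)^++o(1)\big).
\]
Together with \eqref{eq:r}, this shows that for small $s$ and all $(t,w)$,
\begin{equation}\label{eq:smooth}
\eps_0\int_Wm_0(f,\xi,U)\,dz\,da-\int_{2W\setminus W}m_0(f,\xi,U)\,dz\,da\geq\frac{\eps_0I}2\,\pi\theta^2s^2 .
\end{equation}
We fix such an $s$, requiring also that $4\rho\lambda_3\leq1$.

\smallskip
\textit{Step 2: Comparison of the numbers of critical points.}
Let $(z,a)\in B_r\times B_{4\rho}$. The function $\psi-\langle a,\cdot\rangle$ is strictly convex on $D_s$. It is at most $2\theta^2s^2+16\theta^2s^2=18\theta^2s^2$ on $U$, and at least $50\theta s^2-16\theta s^2=34\theta s^2$ on $\partial D_s$. Hence $(m_0+m_2)(f,\xi,D_s)=1$. The vectors $\xi$ in question form a bounded set and $t\geq\lambda_3/2$. So, for $k$ large independently of $\xi$, Lemma \ref{lem:basin} applies to $g_k$ and gives
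\begin{equation}\label{eq:saddles}
m_1(g_k,\xi,U)\leq e_k(\xi)\qquad\text{whenever }(z,a)\in B_r\times B_{4\rho}\text{ and $\xi$ is generic for }g_k .
\end{equation}

Next, for almost every $\xi\in\R^n$ define
\[
b_k:=m_0(g_k,\xi,U)-m_0(f,\xi,U),\qquad b_k':=e_k-b_k,\qquad E_k:=|b_k|+|b_k'| .
\]
By \eqref{eq:density}, for almost every $\xi$ the function $f_\xi$ has no critical point on $\partial U$. Lemma \ref{lem:persist}, applied to $U$, $D_s\setminus\overline U$ and $D_s$, then shows that $b_k(\xi)$ and $b'_k(\xi)$ are nonnegative for large $k$. Their negative parts are bounded by the integrable function $(m_0+m_2)(f,\cdot)$. By dominated convergence,
\begin{equation}\label{eq:Ek}
\int E_k\,d\gamma-\int e_k\,d\gamma\longrightarrow0 .
\end{equation}

\smallskip
\textit{Step 3: Summation over the vertices.}
Fix $(t,w)$. For every vertex $p\in U$ of $g_k$, with neighbours $q_i$ in cyclic order, we apply Proposition \ref{prop:vertex} to the affine functions
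\[
\ell_i(z,a):=\langle g_k(q_i)-g_k(p),\xi(t,w,z,a)\rangle .
\]
For almost every $(t,w)$, the vector $\xi$ is generic for almost every $(z,a)$. Summing over $p$, we then obtain
\[
\eps_0\int_Wm_0(g_k,\xi,U)\,dz\,da\leq\int_{2W\setminus W}m_0(g_k,\xi,U)\,dz\,da+\int_{B_r\times B_{4\rho}}m_1(g_k,\xi,U)\,dz\,da .
\]
We compare this with \eqref{eq:smooth}, using \eqref{eq:saddles} and the inequalities $|b_k|\leq E_k$ and $e_k\leq E_k$. For large $k$ and almost every $(t,w)$ it follows that
\begin{equation}\label{eq:slice}
\int_{B_2\times B_{4\rho}}E_k(\xi)\,dz\,da\geq\frac{\eps_0I}4\,\pi\theta^2s^2 .
\end{equation}

It remains to integrate in $(t,w)$. The map $(t,z,a)\mapsto t(\nu_z-a)$ takes values in the five-dimensional orthogonal complement of $\ker L$ in $\R^n$. It is injective, with Jacobian $2\sqrt2\,t^4/(\lambda_1\lambda_2\lambda_3)$. On $[\lambda_3/2,\lambda_3]\times B_2\times B_{4\rho}$ we have $|t\nu_z|\leq|Q_z|\leq\sqrt{10}$ and $|ta|\leq1$. So the five-dimensional Gaussian density is at least $c_2:=(2\pi)^{-5/2}e^{-11/2}$ on the image. Thus \eqref{eq:slice} yields
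\[
\int E_k\,d\gamma\geq\frac{c_2}2\cdot\frac{\eps_0I}4\,\pi\theta^2s^2\int_{\lambda_3/2}^{\lambda_3}\frac{2\sqrt2\,t^4}{\lambda_1\lambda_2\lambda_3}\,dt=c_1\,\omega(x_0)\,s^2
\]
with an absolute constant $c_1>0$. We conclude by \eqref{eq:Ek}.
\end{proof}

\begin{Proposition}[\textbf{Lower bound for} \eqref{eq:main}]\label{prop:lower}
If the polyhedral maps $g_k$ converge uniformly to $f$, then
\[
\liminf_{k\to+\infty}\tau(g_k)\geq\tau(f)+\frac{c_1}{200}\int_{M_3}\omega\,dA .
\]
\end{Proposition}

\begin{proof}
Let $E\subseteq M_3$ be compact, possibly empty, and denote by $B(x,s)$ the balls of the induced metric. For each $x\in E$ choose $s$ so small that Lemma \ref{lem:local} holds, that $D_s(x)\subseteq B(x,2s)$, and that $B(x,6s)$ is a subset of $M_3$ of area at most $200s^2$ on which $\omega\leq2\omega(x)$. By the Vitali covering lemma, there are finitely many disjoint balls $B(x_j,2s_j)$ of this kind such that the balls $B(x_j,6s_j)$ cover $E$. Hence
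\[
\int_E\omega\,dA\leq400\sum_j\omega(x_j)s_j^2 .
\]
We use Lemma \ref{lem:local} in the discs $D_{s_j}(x_j)$, and Lemma \ref{lem:persist} with Fatou's lemma in the complement of their closures. The boundaries of the discs do not contribute to \eqref{eq:density}. By \eqref{eq:extrema},
\[
\liminf_{k\to+\infty}\tau(g_k)-\tau(f)\geq2c_1\sum_j\omega(x_j)s_j^2\geq\frac{c_1}{200}\int_E\omega\,dA .
\]
Letting $E$ exhaust $M_3$ proves the statement.
\end{proof}

\section{The upper bound}\label{sec:upper}

We identify $T_xM$ with the tangent plane of $f$ in $\R^n$. For a basis $e=(e_1,e_2)$ of $T_xM$ and a quadratic form $Q$ on $T_xM$, define
\[
H(Q,e):=\frac{Q(e_1)^+\,Q(e_2)^+}{|e_1\wedge e_2|^2},\qquad
\Theta(x,e):=\frac1{2\pi}\int_{N_x}H(L_x\nu,e)\,d\gamma_x(\nu),\qquad
\Theta(x):=\inf_e\Theta(x,e).
\]
The function $\Theta(x,e)$ is continuous, and it is unchanged when $e$ is multiplied by a positive number.

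\begin{Lemma}[\textbf{Choice of the directions}]\label{lem:directions}
If $x\notin M_3$, then $\Theta(x)\leq\KK^+(x)$. If $x\in M_3$, then $\Theta(x)\leq C_1\KK(x)$, where $C_1$ is an absolute constant.
\end{Lemma}

\begin{proof}
Suppose that $x\notin M_3$. Some nonzero symmetric matrix is then orthogonal to the range of $L_x$. Diagonalizing it, we find a basis $(u,v)$ and $\kappa\in\{-1,0,1\}$ such that
\[
Q(u)+\kappa Q(v)=0\qquad\text{for every $Q$ in the range of }L_x .
\]
If $\kappa\in\{0,1\}$, then $H(Q,(u,v))=0$ for all these forms. If $\kappa=-1$, they are all diagonal in the basis $e=(u+v,u-v)$, so that $H(Q,e)=\det^+Q$. This proves the first assertion.

Suppose now that $x\in M_3$. Regard $Q=L_x\nu$ as a Gaussian random form, and write $\mathbb E$ for integration with respect to $\gamma_x$. For a basis with $|e_1\wedge e_2|=1$ set
\[
X:=\tfrac12\big(Q(e_1)+Q(e_2)\big),\qquad Y_1:=\tfrac12\big(Q(e_1)-Q(e_2)\big),\qquad Y_2:=Q(e_1,e_2).
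\]
Then $\det Q=X^2-Y_1^2-Y_2^2$ and $H(Q,e)\leq X^2$. Since $L_x$ is onto, $\mathbb EX^2$ is a positive definite quadratic form in the matrix $e_1\otimes e_1+e_2\otimes e_2$. Hence it attains its minimum among these bases.

At a minimizer, the variations $((1+t)e_1,(1+t)^{-1}e_2)$ and $(e_1+te_2,e_2)$ give $\mathbb E(XY_1)=\mathbb E(XY_2)=0$. The variables are centred and jointly Gaussian, so $X$ is independent of $(Y_1,Y_2)$. Conditioning on $(Y_1,Y_2)$, we get $\mathbb E|\det Q|\geq c_3\,\mathbb EX^2$. Here $c_3:=\inf_{b\in\R}\mathbb E|\zeta^2-b|>0$, with $\zeta$ a standard normal variable. The second assertion follows with $C_1=1/c_3$.
\end{proof}

\begin{Proposition}[\textbf{Upper bound for} \eqref{eq:main}]\label{prop:upper}
There is a sequence of polyhedral maps $g_k$, agreeing with $f$ at their vertices and converging uniformly to $f$, such that
\[
\limsup_{k\to+\infty}\int m_0(g_k,\xi)\,d\gamma\leq\int_M\Theta\,dA .
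\]
\end{Proposition}

\begin{proof}
Fix a smooth triangulation of $M$ (see \cite{Wh}), and identify each of its triangles affinely with the triangle $\Delta\subset\R^2$ with vertices $(0,0)$, $(1,0)$, $(1,1)$. On each of them, $f$ becomes a $C^2$ immersion $F:\Delta\to\R^n$. Bases of $\R^2$ are identified with bases of the tangent plane through $\nabla F$.

For a basis $e$ of $\R^2$, let $\mathcal T_e$ be the triangulation of the plane with vertex set $\Z e_1+\Z e_2$ and edge vectors $\pm e_1$, $\pm e_2$, $\pm(e_1+e_2)$. We write $\mathcal T$ when $e$ is the canonical basis. The triangulations $\frac1k\mathcal T$ subdivide $\Delta$, and they match along the edges of the fixed triangulation of $M$.

\smallskip
\textit{Step 1: A rough estimate.}
Let $\mathcal F$ be a finite set of triangles in $\R^2$, and let $g$ be the piecewise affine interpolation of $f$ on a subdivision of the fixed triangulation. Suppose that every triangle at a vertex $p$ is a translate of a member of $\frac1k\mathcal F$. We claim that, for large $k$,
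\begin{equation}\label{eq:rough}
\gamma\big(\{\xi:\ p\text{ is a minimum of }g_\xi\}\big)\leq C_{\mathcal F}\,k^{-2},
\end{equation}
where $C_{\mathcal F}$ depends only on $\mathcal F$, on $f$ and on the fixed triangulation.

Write $\xi=a+\nu$ with $a\in T_pM$ and $\nu\in N_p$. If $p$ is a minimum and $[p,p+v/k]$ is an edge, Taylor's formula gives $\langle a,\nabla F(p)v\rangle\geq-C|\xi|/k$. The tangent cones of the triangles at $p$ cover $T_pM$. So, for the two edges at $p$ of one of these triangles,
\[
-a=\alpha_1\nabla F(p)v_1+\alpha_2\nabla F(p)v_2\qquad\text{with }0\leq\alpha_i\leq C|a| .
\]
Taking the scalar product with $a$, we get $|a|\leq C|\xi|/k$. For large $k$ this implies $|a|\leq C|\nu|/k$, and \eqref{eq:rough} follows because $a$ is two-dimensional. We denote by $C_0$ the constant in \eqref{eq:rough} for the triangles of $\mathcal T$.

\smallskip
\textit{Step 2: Construction of the subdivisions.}
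Fix $\eta>0$ and work in one copy of $\Delta$. Enumerate as $e^{(1)},e^{(2)},\dots$ the bases of $\R^2$ made of integer vectors. The continuous functions $\Theta_J:=\min_{j\leq J}\Theta(\cdot,e^{(j)})$ decrease to $\Theta$. Choose $J$ such that $\int_\Delta\Theta_J\,dA\leq\int_\Delta\Theta\,dA+\eta$.

Consider the closed squares of the grid of side $1/k_0$ which lie in the interior of $\Delta$. If $k_0$ is large, they cover $\Delta$ up to a set of Lebesgue measure at most $\eta$. Moreover, by uniform continuity, to each of these squares $\Sigma$ we can assign an integer basis $e^\Sigma$ with $\Theta(\cdot,e^\Sigma)\leq\Theta_J+\eta$ on $\Sigma$.

Let $k$ be a large multiple of $k_0$. Outside the squares we keep the triangles of $\frac1k\mathcal T$. In each square $\Sigma$ we take the two-dimensional intersections of $\Sigma$ with the triangles of $\frac1k\mathcal T_{e^\Sigma}$. This decomposes $\Delta$ into convex polygons. Whenever one of them meets the boundary of a square, we subdivide its sides at all the polygon vertices lying on them, and we triangulate it as a cone over the average of its corners. The result is a triangulation of $\Delta$ which agrees with $\frac1k\mathcal T$ near $\partial\Delta$.

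After a dilation by $k$, its triangles have bounded diameter and their vertices have rational coordinates with bounded denominators, uniformly in $k$. So they are translates of the members of a finite set $\mathcal F$ independent of $k$. We do this in every copy of $\Delta$, and we let $g_k$ be the piecewise affine interpolation of $f$. For large $k$ no edge is collapsed, and $g_k\to f$ uniformly.

\smallskip
\textit{Step 3: Counting the minima.}
The vertices whose stars are affected by the boundaries of the squares lie within distance $O(1/k)$ of these boundaries. There are $O(k)$ of them, so by \eqref{eq:rough} they contribute $O(1/k)$ to $\int m_0(g_k,\xi)\,d\gamma$. In each copy of $\Delta$, the other vertices outside the squares number at most $\eta k^2+O(k)$. They contribute at most $C_0\eta+O(1/k)$.

Each remaining vertex $p$ lies in a square $\Sigma$ and has the points $p\pm e^\Sigma_i/k$, $i=1,2$, among its neighbours. Put $e_i:=\nabla F(p)e_i^\Sigma$, and write now $\xi=\nu+a/k$ with $a\in T_pM$ and $\nu\in N_p$. As $k\to+\infty$, uniformly in $p$,
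\[
k^2\big\langle F(p\pm e^\Sigma_i/k)-F(p),\xi\big\rangle=\pm\langle a,e_i\rangle+\tfrac12(L_p\nu)(e_i)+o(1)\big(|a|+|\nu|\big).
\]
If $p$ is a minimum, these four numbers are positive. This forces first $|a|\leq C|\nu|$, and then
\[
|\langle a,e_i\rangle|\leq\tfrac12(L_p\nu)(e_i)^++o(1)|\nu|,\qquad i=1,2 .
\]
For given $\nu$, these inequalities define a set of vectors $a$ of area $|e_1\wedge e_2|\,H(L_p\nu,e)+o(1)|\nu|^2$. The Gaussian density on $T_pM$ is at most $1/(2\pi)$. So $p$ contributes at most
\[
k^{-2}\big(|e_1\wedge e_2|\,\Theta(p,e)+o(1)\big).
\]
Up to $o(1)$, the sum of these terms over $\Sigma$ is a Riemann sum for $\int_\Sigma\Theta(\cdot,e^\Sigma)\,dA$. Altogether, along the multiples $k$ of $k_0$,
\[
\limsup_{k\to+\infty}\int m_0(g_k,\xi)\,d\gamma\leq\int_M\Theta\,dA+C'\eta ,
\]
with $C'$ independent of $\eta$. A diagonal argument as $\eta\to0^+$ gives the required sequence.
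\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} is Proposition \ref{prop:lower}. For the sequence of Proposition \ref{prop:upper}, formulas \eqref{eq:density} and \eqref{eq:extrema} and Lemma \ref{lem:directions} give
\[
\limsup_{k\to+\infty}\tau(g_k)-\tau(f)\leq4\int_M(\Theta-\KK^+)\,dA\leq4C_1\int_{M_3}\KK\,dA .
\]
This is the second inequality. If $M_3=\emptyset$, this inscribed sequence satisfies $\tau(g_k)\to\tau(f)$. If $M_3\neq\emptyset$, the left-hand side of \eqref{eq:main} is positive, because $M_3$ is open.
\end{proof}

\subsection{Two examples}

\begin{Example}[\textbf{The Veronese surface}]
Identify $\R^5$ with the traceless symmetric $3\times3$ matrices. Let $f:\R\mathrm P^2\to\R^5$ be given by $f([y]):=y\otimes y-\frac13\mathrm{Id}$ for $|y|=1$. The critical points of $f_\xi([y])=\langle\xi y,y\rangle$ are the eigenlines of $\xi$, so $\tau(f)=3$.

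The normal vectors at $[y]$ are the matrices $\xi$ having $y$ as an eigenvector. They are parametrized by their restriction $\xi'$ to $y^\perp$, which is an arbitrary symmetric operator. The Hessian of $f_\xi$ at $[y]$ is a fixed positive multiple of $\xi'+(\tr\xi')\,\mathrm{Id}$. Hence $M_3=\R\mathrm P^2$. By Theorem \ref{thm:main}, there is $\eps>0$ such that
\[
\tau(g)\geq3+\eps\qquad\text{for every polyhedral map $g$ with }\|g-f\|_\infty\leq\eps .
\]
Thus polyhedra near the Veronese surface are not even almost tight, although the projective plane with six vertices is a tight polyhedron in the same space.
\end{Example}

\begin{Example}[\textbf{Generic surfaces}]\label{ex:generic}
Let $n\geq5$. The condition $M_3\neq\emptyset$ is open in the $C^2$ topology. It is also dense. Indeed, fix a point $x$ and a surjective linear map $L'$ from $N_x$ onto the quadratic forms on $T_xM$. Adding to $f$ a cut-off quadratic map with values in $N_x$, we can replace $L_x$ by $L_x+\delta L'$. Some $3\times3$ minor of this map is a nonzero polynomial in $\delta$, so the rank is three for all small $\delta\neq0$.

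Therefore $\rel(f)>\tau(f)$ on an open and dense set of immersions of any closed surface. In particular, the gap already occurs for arbitrarily small perturbations in $\R^5$ of a round two-dimensional sphere.
\end{Example}

\end{document}
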